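\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DC}{\ensuremath{\mathcal{F}\text{-DC}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Approximation Factors for Generalized Colorful $k$-Center Problems in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colorful clustering requires a prescribed number of clients from each of $\gamma$ groups to be served. Suppose that, in addition, the open facilities must belong to a given family, such as the independent sets of a matroid. For one color and the $k$-center objective, it is known that a $3$-approximation exists whenever any finite guarantee can be achieved. For several colors, Anegg, Vargas Koch, and Zenklusen gave a general $O(2^\gamma)$-approximation and asked whether the factor has to grow with $\gamma$.

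We determine the optimal factor for randomized quasi-polynomial algorithms. For every family of feasible facility sets and up to polylogarithmically many colors, a $3$-approximation reduces to the task of finding a solution of radius zero, which every approximation algorithm must be able to perform. In particular, we obtain a $3$-approximation for Colorful Matroid Supplier with respect to linear matroids. This matches the hardness known for plain $k$-Supplier. The running time is $n^{O(\log^2 n)}$ for constant $\gamma$. In polynomial time, we obtain the factor $4\gamma-1$.

The reduction is a random greedy partition of the clients that does not look at the constraints on the facilities. Its analysis assigns prices to the colors through a fixed-point argument, and shows that at these prices gains and losses can be balanced in all colors at once.
\end{abstract}

\section{Introduction}

A clustering that may discard outliers can end up discarding an entire subpopulation. The colorful model of Bandyapadhyay, Inamdar, Pai, and Varadarajan~\cite{BIPV19} prevents this by dividing the clients into $\gamma$ colors and prescribing how many clients of each color must be served. For constant $\gamma$, Colorful $k$-Center admits a $4$-approximation by round-or-cut~\cite{AAKZ22} and a $3$-approximation by a combination of guessing, dynamic programming, and LP rounding~\cite{JSS22}. See also~\cite{IV21} for a greedy approach and~\cite{CS24} for a variant with priorities.

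Often the facilities are subject to a more complex constraint than a bound on their number. With a single color, which is the robust setting, such constraints are well understood. Robust Matroid Center has a tight $3$-approximation~\cite{HPST19}, as well as combinatorial algorithms with weaker guarantees~\cite{CLLW16,AVZ22b}. Chakrabarty and Negahbani~\cite{CN19} proved a dichotomy that covers all down-closed constraints: either a simple problem on disjoint groups of facilities is tractable, and there is a $3$-approximation, or no approximation is possible at all.

The picture is much less complete for several colors. Anegg, Vargas Koch, and Zenklusen~\cite{AVZ22a} gave a general reduction that loses a factor $O(2^\gamma)$, and a separate $7$-approximation for a knapsack constraint. To the best of our knowledge, these are still the best published guarantees. They asked in which settings the factor must depend on $\gamma$, and pointed out that no hardness beyond $3$ is known for these problems. The purpose of this paper is to locate the approximation threshold.

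\subsection{Our contributions}

We show that, for quasi-polynomial algorithms, colors do not move the threshold. We work with the following problem from~\cite{AVZ22a}, except that we do not need the feasible sets to be down-closed.

\begin{definition}[$\gamma$-Colorful $\cF$-Supplier]
An instance consists of clients $C$ and facilities $F$ in a metric $d$, a family $\cF\subseteq 2^F$, and, for each $\ell\in[\gamma]$, unary encoded weights $w_\ell\colon C\to\mathbb{Z}_{\geq0}$ and a requirement $m_\ell$. The goal is to find $S\in\cF$ and a smallest possible radius $r$ with $w_\ell(B_C(S,r))\geq m_\ell$ for all $\ell\in[\gamma]$.%
\footnote{We write $B_U(S,r)$ for the set of points of $U$ within distance $r$ of $S$. Distinct points may be co-located.}
\end{definition}

Throughout, $n\geq 2$ denotes the size of the input. In particular, it bounds $|F|$, $\gamma$, and the total weight of all clients. Our reduction leads to a covering problem in which no two sets overlap.

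\begin{definition}[$\cF$-\textsc{Disjoint-Cover} (\DC)]
We are given pairwise disjoint sets $F_1,\dots,F_t\subseteq F$, unary encoded vectors $a_1,\dots,a_t\in\mathbb{Z}_{\geq0}^\gamma$, and $m\in\mathbb{Z}_{\geq0}^\gamma$. The task is to find $S\in\cF$ with
\[
\sum_{i\colon S\cap F_i\neq\emptyset}a_i\geq m
\]
in every coordinate, if such a set exists.
\end{definition}

This is the $\gamma$-dimensional version of the auxiliary problem of~\cite{CN19}. It is also the special case of the $\cF$-\textsc{Cover-Promise} problem of~\cite{AVZ22a} in which each facility covers at most one element. Our main result is the following.

\begin{theorem}\label{thm:main}
For every family $\cF$, there is a randomized $3$-approximation for $\gamma$-Colorful $\cF$-Supplier whose running time and number of calls to an algorithm for \DC{} are $n^{O(\gamma^{12}\log^2 n)}$.
\end{theorem}

All our randomized algorithms succeed with high probability. We have not tried to optimize the power of $\gamma$. The assumption that \DC{} can be solved cannot be weakened, for the following simple reason.

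\begin{lemma}\label{lem:converse}
An algorithm for $\gamma$-Colorful $\cF$-Supplier with any finite approximation guarantee solves \DC{} with a single call.
\end{lemma}

Together, the two statements extend the dichotomy of~\cite{CN19} to every $\gamma\leq\log^{O(1)}n$: \emph{if some finite factor is achievable in randomized quasi-polynomial time, then so is the factor $3$}. For the most studied constraints, we obtain the following guarantees.

\begin{theorem}\label{thm:applications}
There are randomized algorithms with running time $n^{O(\gamma^{12}\log^2n)}$ that achieve
\begin{enumerate}
\item a $3$-approximation for $\gamma$-Colorful Matroid Supplier with respect to linear matroids,%
\footnote{As in~\cite{AVZ22a}, linear matroids are given by a representation. It is shown there that, with two colors, any finite guarantee for a class of matroids requires solving the Exact Weight Basis problem on that class.}
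\item a $3$-approximation for $\gamma$-Colorful Knapsack Supplier, and
\item a $2$-approximation for $\gamma$-Colorful $k$-Center.
\end{enumerate}
\end{theorem}

All three factors are best possible unless NP has randomized quasi-polynomial algorithms. Indeed, even without colors and outliers, it is NP-hard to beat $3$ for $k$-Supplier~\cite{HS86} and $2$ for $k$-Center~\cite{HN79}. For $\gamma=\omega(\log n)$, a superpolynomial running time is needed for any constant factor under the Exponential Time Hypothesis~\cite{AAKZ22}.

For constant $\gamma\geq2$, we fall short of polynomial time, and we leave open whether Theorem~\ref{thm:main} holds with a polynomial bound. The simplest part of our analysis does give a polynomial reduction, with a factor that is linear instead of exponential in $\gamma$.

\begin{theorem}\label{thm:poly}
For every family $\cF$, there is a randomized $(4\gamma-1)$-approximation for $\gamma$-Colorful $\cF$-Supplier whose running time and number of calls to an algorithm for \DC{} are $n^{O(\gamma)}$.
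\end{theorem}

We take from~\cite{AVZ22a} the idea of partitioning the clients without regard to $\cF$ and the requirements. There, a single partition has to work for all solutions, and its parts grow with each color. We instead draw a random partition whose parts have radius $2r$, and only ask it to work for a fixed solution with noticeable probability. The partition comes from a random greedy independent set, as in the pivot algorithm of~\cite{ACN08}, and is built in rounds similar to those of~\cite{BFS12}. The main difficulty is that a greedy step that is harmless on average for one color can systematically hurt another. We overcome it by sampling the colors at different rates, which play the role of equilibrium prices. The analysis also uses the idea of~\cite{JSS22} to guess choices with a large gain, and a logarithmic potential in the spirit of Kelly's betting criterion~\cite{Kel56}.

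\subsection{Organization of this paper}

Section~\ref{sec:reduction} introduces star partitions, states our structural result about them, and derives Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the applications in Theorem~\ref{thm:applications}. The structural result is proved in Section~\ref{sec:construction}. Appendices~\ref{app:converse} and~\ref{app:poly} prove Lemma~\ref{lem:converse} and Theorem~\ref{thm:poly}.

\section{Reducing to \DC{} through star partitions}\label{sec:reduction}

We replace each client $c$ by $w_\ell(c)$ co-located clients of color $\ell$, for every $\ell\in[\gamma]$. Afterwards there are at most $n$ clients, each with unit weight and exactly one color. What we need to know about them can be phrased in terms of a graph.

\begin{definition}[star partition]
Let $G=(V,E)$ be a graph whose vertices are partitioned into colors $V_1,\dots,V_\gamma$. A \emph{star partition} consists of an independent set $P\subseteq V$ of \emph{pivots} and a partition $(A_p)_{p\in P}$ of $V$ such that each part $A_p$ consists of $p$ and some neighbors of $p$. It \emph{dominates} a set $X\subseteq V$ if
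\[
\sum_{p\in P\cap X}|A_p\cap V_\ell|\geq|X\cap V_\ell|\qquad\forall\,\ell\in[\gamma]\enspace.
\]
\end{definition}

One should think of $X$ as the set of clients served by an optimal solution. This set is unknown, and already on a single edge no star partition dominates all sets. Our structural result says that one efficiently samplable distribution is good for every $X$.

\begin{lemma}\label{lem:main}
Given a graph with at most $n$ vertices and $\gamma\leq n$ colors, one can sample in expected polynomial time a star partition such that every fixed set $X\subseteq V$ is dominated with probability at least $n^{-O(\gamma^{12}\log^2n)}$.
\end{lemma}

We postpone the proof to Section~\ref{sec:construction} and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By trying zero and all client--facility distances, we may assume that the optimal radius $r$ is known. Let $Z\in\cF$ be an optimal solution and $X\coloneqq B_C(Z,r)$. Let $G$ be the graph on the clients in which two clients are adjacent if their distance is at most $2r$.

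Sample a star partition of $G$ by Lemma~\ref{lem:main}. For each pivot $p$, set
\[
F_p\coloneqq B_F(p,r)\qquad\text{and}\qquad a_p\coloneqq\bigl(|A_p\cap V_\ell|\bigr)_{\ell\in[\gamma]}\enspace.
\]
Two pivots are more than $2r$ apart, so the sets $F_p$ are disjoint. Together with the requirements $m$, they form an instance of \DC.

Every solution $S$ of this instance meets the requirements with radius $3r$, because a facility in $F_p$ is within distance $3r$ of all of $A_p$, and the parts are disjoint. Moreover, $Z$ intersects $F_p$ if and only if $p\in X$. Hence, if the partition dominates $X$, then $Z$ itself solves the instance. We repeat the experiment $n^{O(\gamma^{12}\log^2n)}$ times and return the best solution found.
\end{proof}

\section{Applications of the reduction}\label{sec:applications}

We now prove Theorem~\ref{thm:applications}. For the first two parts, it suffices to solve the above instances of \DC{} in time $n^{O(\gamma)}$. The methods for this are those of~\cite{AVZ22a}, and we recall them to make the dependence on $\gamma$ explicit.

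\subsection{$\gamma$-Colorful Matroid Supplier}

Let $\cF$ be the independent sets of a linear matroid. Call $I\subseteq[t]$ independent if some set in $\cF$ intersects $F_i$ for every $i\in I$. Since the $F_i$ are disjoint, this is the Rado matroid induced by the sets $F_i$. It is again linear, and a representation can be computed in randomized polynomial time~\cite{PW70,AVZ22a}.

Guess the vector $\sum_{i\in I}a_i\in\{0,\dots,n\}^\gamma$ of a solution $I$. Reading vectors as numbers in base $n+1$ turns the search for $I$ into the search for an independent set of a prescribed weight, which is at most $n^{O(\gamma)}$. After adding a parallel copy of weight zero for each element, we can ask for a basis instead. The randomized algorithm of~\cite{CGM92} finds a basis of prescribed weight in a represented matroid in time polynomial in the input size and the largest weight. Finally, matroid intersection yields a set in $\cF$ that intersects $F_i$ for all $i\in I$.

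\subsection{$\gamma$-Colorful Knapsack Supplier and $k$-Center}

Under a knapsack constraint, it suffices to consider the cheapest facility of each $F_i$. A dynamic program over the groups computes, for each vector in $\{0,\dots,n\}^\gamma$, the cheapest way to obtain it.

In $\gamma$-Colorful $k$-Center, we may open any $k$ clients. Each ball of an optimal solution contains at most one pivot, so $|P\cap X|\leq k$. If the partition dominates $X$, the dynamic program therefore finds at most $k$ parts that meet the requirements. Opening their pivots gives radius $2r$. This completes the proof of Theorem~\ref{thm:applications}.

\section{Existence and construction of dominating star partitions}\label{sec:construction}

We now prove Lemma~\ref{lem:main}. Fix the graph $G$ and a set $X\subseteq V$. The set $X$ appears only in the analysis.

Initially all vertices are \emph{alive}. To \emph{pivot} at an alive vertex $v$ means to form a part from $v$ and all its alive neighbors, which then cease to be alive. Pivoting until no vertex is alive produces a star partition.

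An edge is \emph{crossing} if exactly one of its endpoints lies in $X$. Let $g_\ell(v)$ be the number of alive vertices of color $\ell$ that are joined to $v$ by a crossing edge. We keep track of a \emph{reserve} $\sigma\in\mathbb{Z}^\gamma$, which starts at $(1,\dots,1)$. Pivoting at $v$ adds $g_\ell(v)$ to $\sigma_\ell$ if $v\in X$, and subtracts $g_\ell(v)$ otherwise. We always have $\sigma_\ell\leq n+1$, and at the end
\[
\sum_{p\in P\cap X}|A_p\cap V_\ell|=|X\cap V_\ell|+\sigma_\ell-1\enspace.
\]
Thus the partition dominates $X$ if and only if the final reserve is positive in every color. For one color, this is easy to achieve.

\begin{lemma}\label{lem:onecolor}
If $\gamma=1$ and each pivot is chosen uniformly among the alive vertices, then $X$ is dominated with probability at least $1/(n+1)$.
\end{lemma}
\begin{proof}
A crossing edge with two alive endpoints contributes $+1$ if its endpoint in $X$ is chosen and $-1$ if its other endpoint is chosen. These events are equally likely, so the final reserve has expectation $1$. It is at most $n+1$, and at most $0$ unless $X$ is dominated.
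\end{proof}

With two colors, the same procedure can fail badly. Let $G$ be a perfect matching between red and blue vertices, and let $X$ be the red side. Then $X$ is dominated only if all pivots are red, which has exponentially small probability.

The colors must therefore be sampled at different rates. If each vertex of color $\ell$ is sampled at rate $\lambda_\ell$, the symmetry used above shows that $\sum_\ell\lambda_\ell\sigma_\ell$ has no drift. So $\lambda$ is a price vector at which the process trades one color for another. We will find prices at which no color is ruined. They depend on $X$ and change over time, so the algorithm guesses anew in each round how much to sample from each color.

\subsection{Pivoting in rounds}

We use the parameters
\[
\varepsilon\coloneqq\frac1{12},\qquad
\eta\coloneqq\frac1{240\gamma^4},\qquad
\kappa\coloneqq\frac1{10^6\gamma^5},\qquad
N\coloneqq\frac n{\kappa^2}\enspace.
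\]
The partition is built by Algorithm~\ref{alg:rounds}, and a \emph{round} is one iteration of its outer loop. A round creates at least one part with probability at least $1/2$, so the expected running time is polynomial.

\begin{algorithm}[ht]
\caption{\textsc{RandomStarPartition}$(G)$}\label{alg:rounds}
\While{some vertex is alive}{
  \ForEach{color $\ell$ with an alive vertex}{
    choose $k_\ell\in\{0,\dots,N\}$ uniformly at random\;
    draw $k_\ell$ alive vertices of color $\ell$, uniformly and with replacement\;
  }
  arrange all draws in a uniformly random order\;
  scan the draws in this order, and pivot at each one that is still alive\;
}
\end{algorithm}

We measure progress by two potentials. Let $U$ be the set of alive vertices. For $v\in U$, let $N[v]$ be the closed neighborhood of $v$ in $G[U]$, and let $d_\ell(v)\coloneqq|N[v]\cap V_\ell|$. With $q\coloneqq\lceil\log_2(2n)\rceil$, define
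\[
\Psi\coloneqq\sum_{\ell\in[\gamma]}\ln\sigma_\ell,\qquad
\Gamma\coloneqq\sum_{\ell\in[\gamma]}\ln(1+M_\ell),\qquad\text{where}\quad
M_\ell\coloneqq\sum_{v\in U}d_\ell(v)^q\enspace.
\]
While the reserve is positive, we have $0\leq\Psi\leq\gamma\ln(n+1)$. The potential $\Gamma$ is nonnegative, never increases, and is initially $O(\gamma\log^2n)$. We call a round \emph{good} if the reserve is positive in every color after it, and
\begin{enumerate}
\item[(i)] $\Psi$ increases by at least $\kappa$, or
\item[(ii)] $\Gamma$ decreases by at least $\kappa$, while $\Psi$ decreases by at most $1$.
\end{enumerate}

\begin{lemma}\label{lem:round}
If $U\neq\emptyset$ and the reserve is positive in every color, then the next round is good with probability at least $\frac{\kappa^2}{4n}(N+1)^{-\gamma}$.
\end{lemma}

The next three subsections prove this lemma. From now on, $U$, $\sigma$, $N[v]$, $d_\ell$, and $g_\ell$ refer to the start of the round, and all vertices and edges are those of $G[U]$. Colors without alive vertices are not affected by the round, and we ignore them. Let $c\leq\gamma$ be the number of remaining colors, which we index by $[c]$.

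Suppose first that $g_\ell(v)\geq\eta\sigma_\ell$ for some alive $v\in X$ and some color $\ell$. With probability at least $(N+1)^{-\gamma}/n$, the round consists of the single draw $v$. Then no entry of the reserve decreases, and $\Psi$ increases by at least $\ln(1+\eta)\geq\kappa$. So Lemma~\ref{lem:round} holds in this case, and we may assume that
\begin{equation}\label{eq:smallgain}
g_\ell(v)<\eta\sigma_\ell\qquad\forall\,v\in X\cap U,\ \ell\in[c]\enspace.
\end{equation}

\subsection{Biased rounds}

We analyze an auxiliary random experiment that slightly favors pivots in $X$, and compare it with the algorithm at the end. Let $\lambda\in\mathbb{R}_{\geq0}^c\setminus\{0\}$ be a price vector, and write $\lambda_v$ for the price of the color of a vertex $v$. Define
\begin{align*}
R&\coloneqq\sum_{\ell}\lambda_\ell\sigma_\ell, &
b(v)&\coloneqq\sum_\ell\lambda_\ell g_\ell(v), &
h(v)&\coloneqq\min\Bigl\{1,\frac{b(v)}{\eta R}\Bigr\},\\
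D&\coloneqq\max_{v\in U}\sum_{u\in N[v]}\lambda_u, &
H&\coloneqq\sum_{v\in U}\lambda_vh(v)b(v)\enspace.
\end{align*}
Thus $R>0$ is the value of the reserve, and $b(v)$ is the value that pivoting at $v$ would gain or lose. By~\eqref{eq:smallgain}, we have $h(v)<1$ for all $v\in X$. We call $\lambda$ \emph{normalized} if
\begin{equation}\label{eq:normalized}
\max\Bigl\{\frac D\varepsilon,\frac H{\eta R}\Bigr\}=1\enspace.
\end{equation}
The left-hand side is positive, continuous, and homogeneous of degree one in $\lambda$. Hence each point of the unit simplex has a unique normalized positive multiple, which depends continuously on the point. Since $h(v)\leq b(v)/(\eta R)$, a normalized $\lambda$ satisfies
\begin{equation}\label{eq:biascost}
\sum_{v\in U}\lambda_vh(v)^2\leq\frac H{\eta R}\leq1\enspace.
\end{equation}

In the \emph{biased round} for a normalized $\lambda$, each $v\in U$ has an independent Poisson clock of rate
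\[
\rho_v\coloneqq
\begin{cases}
\lambda_v(1+h(v))&\text{if }v\in X,\\
\lambda_v(1-h(v))&\text{if }v\notin X.
\end{cases}
\]
The clocks run during the time interval $[0,1]$. Whenever the clock of an alive vertex rings, we pivot at it. Note that $\rho_v\leq2\lambda_v$, so every closed neighborhood has total rate at most $2\varepsilon$. Let $s_\ell$ be the change of $\sigma_\ell$ during the biased round. The following lemma shows that the bias creates a profit, and that this profit also controls the fluctuations in each single color.

\begin{lemma}\label{lem:moments}
For every normalized $\lambda$,
\[
\sum_{\ell}\lambda_\ell\,\E[s_\ell]\geq\frac H2
\qquad\text{and}\qquad
\Var(\lambda_\ell s_\ell)\leq20\,\eta RH\quad\forall\,\ell\in[c]\enspace.
\]
\end{lemma}
\begin{proof}
We write crossing edges as $xy$ with $x\in X$ and $y\notin X$. Let $t_{xy}\in[0,1]$ be the length of time during which both endpoints are alive. During this time, the edge raises the reserve in the color of $y$ at rate $\rho_x$, and lowers the reserve in the color of $x$ at rate $\rho_y$. Subtracting the compensator of the jump process therefore gives
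\begin{equation}\label{eq:decomposition}
\lambda_\ell s_\ell=\Lambda_\ell+\sum_{xy}\alpha^\ell_{xy}t_{xy},\qquad\text{where}\quad
\alpha^\ell_{xy}\coloneqq\rho_x\lambda_y\ind[y\in V_\ell]-\rho_y\lambda_x\ind[x\in V_\ell]\enspace,
\end{equation}
and $\Lambda_\ell$ is the final value of a martingale that starts at zero. Observe that $|\alpha^\ell_{xy}|\leq2\lambda_x\lambda_y$.

\smallskip\noindent\emph{The expectation.}
We have $\sum_\ell\alpha^\ell_{xy}=\rho_x\lambda_y-\rho_y\lambda_x=\lambda_x\lambda_y(h(x)+h(y))\geq0$, and these terms add up to $H$ over all crossing edges. Moreover, $t_{xy}=1$ if no clock in $N[x]\cup N[y]$ rings, so $\E[t_{xy}]\geq1-4\varepsilon\geq1/2$. This proves the first claim.

\smallskip
For the second claim, fix $\ell$. Let $L\coloneqq\{v\in U\colon h(v)<1\}$. Call a crossing edge \emph{light} if both its endpoints are in $L$, and \emph{heavy} otherwise. For $v\in L$ we have $b(v)=\eta Rh(v)$, and thus
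\begin{equation}\label{eq:squares}
\sum_{v\in L}\lambda_vb(v)^2\leq\eta RH\enspace.
\end{equation}
We split~\eqref{eq:decomposition} into three terms and bound the standard deviation of each.

\smallskip\noindent\emph{The martingale.}
A ring of $v$ changes $\lambda_\ell s_\ell$ by at most $b(v)$ in absolute value. A vertex outside $L$ is not in $X$ and has rate zero. The second moment of $\Lambda_\ell$ is the expected sum of the squared jumps, so~\eqref{eq:squares} gives
\[
\E[\Lambda_\ell^2]\leq\sum_{v\in L}\rho_vb(v)^2\leq2\eta RH\enspace.
\]

\smallskip\noindent\emph{The heavy edges.}
A heavy edge $xy$ has $h(y)=1$. Hence the total contribution of the heavy edges is, in absolute value, always at most
\[
2\sum_{y\notin L}\lambda_yb(y)\leq2H\leq2\sqrt{\eta RH}\enspace,
\]
where we used $H\leq\eta R$.

\smallskip\noindent\emph{The light edges.}
Let $Y\coloneqq\sum_{xy\text{ light}}\alpha^\ell_{xy}t_{xy}$, and let $Y_v$ be the value that $Y$ takes if all rings of $v$ are deleted. Since $Y_v$ does not depend on the clock of $v$, the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that $\Var(Y)\leq\sum_v\E[(Y-Y_v)^2]$.

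Let $J$ be the set of vertices whose clocks ring. For $v\in J$, let $K(v)$ be the connected component of $v$ in $G[J]$. Clearly $Y_v=Y$ for $v\notin J$. The pivots in a component, and the times at which they are chosen, depend only on the clocks in that component. Deleting the rings of $v\in J$ can therefore change $t_{xy}$ only if $x$ or $y$ lies in $N[u]$ for some $u\in K(v)$. It follows that
\[
|Y-Y_v|\leq\sum_{u\in K(v)}\varphi(u),\qquad\text{where}\quad
\varphi(u)\coloneqq2\sum_{j\in N[u]\cap L}\lambda_jb(j)\enspace.
\]
Applying the Cauchy--Schwarz inequality within each component, we get
\begin{equation}\label{eq:components}
\sum_v(Y-Y_v)^2\leq\sum_{u\in J}|K(u)|^2\varphi(u)^2\enspace.
\end{equation}

The components are small. Condition on $u\in J$ and explore $K(u)$ one vertex at a time. Given the past, the number $\zeta$ of new vertices of $J$ found in one step is a sum of independent indicators with total mean at most $2\varepsilon=1/6$. Hence $\E[6^\zeta]\leq e^{5/6}\leq3$. If $|K(u)|>k$, then the first $k$ steps find at least $k$ new vertices. By Markov's inequality, this has probability at most $(3/6)^k$. Consequently,
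\[
\E\bigl[|K(u)|^2\bigm|u\in J\bigr]\leq\sum_{k\geq0}(2k+1)2^{-k}=6\enspace.
\]
We also have $\Pr[u\in J]\leq\rho_u$, and $\varphi(u)^2\leq4\varepsilon\sum_{j\in N[u]\cap L}\lambda_jb(j)^2$ by Cauchy--Schwarz. With~\eqref{eq:components} and~\eqref{eq:squares}, this yields
\[
\Var(Y)\leq6\sum_u\rho_u\varphi(u)^2
\leq24\varepsilon\sum_{j\in L}\lambda_jb(j)^2\sum_{u\in N[j]}\rho_u
\leq48\varepsilon^2\eta RH\leq\eta RH\enspace.
\]

Altogether, the standard deviation of $\lambda_\ell s_\ell$ is at most $(\sqrt2+2+1)\sqrt{\eta RH}\leq\sqrt{20\eta RH}$.
\end{proof}

\subsection{Choosing the prices}

Let $\mu_\ell\coloneqq\sigma_\ell+\E[s_\ell]$ be the expected reserve after the biased round. By Lemma~\ref{lem:moments}, its total value is at least $R+H/2$. We now choose prices at which every color receives its share.

\begin{lemma}\label{lem:prices}
There is a normalized $\lambda$ with $\lambda_\ell\mu_\ell\geq(R+H/2)/c$ for all $\ell\in[c]$.
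\end{lemma}
\begin{proof}
Identify the normalized vectors with the unit simplex by rescaling. Let $\Delta_\ell$ be the set of those that satisfy the inequality for color $\ell$. The rates $\rho_v$ are continuous in $\lambda$, and $\E[s_\ell]$ is continuous in the rates. Thus $\Delta_\ell$ is closed.

If $\lambda$ has support $I$, then $\sum_{\ell\in I}\lambda_\ell\mu_\ell\geq R+H/2>0$, so $\lambda\in\Delta_\ell$ for some $\ell\in I$. In other words, for every $I\subseteq[c]$, the face of the simplex spanned by $I$ is covered by the closed sets $\Delta_\ell$ with $\ell\in I$. The Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM29} asserts that such sets $\Delta_1,\dots,\Delta_c$ have a common point.
\end{proof}

Fix these prices. In particular, all $\lambda_\ell$ and $\mu_\ell$ are positive.

\begin{lemma}\label{lem:biasedgood}
The biased round is good with probability at least $\kappa$.
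\end{lemma}
\begin{proof}
Let $\xi\coloneqq H/R$, so that $0\leq\xi\leq\eta$. The inequality of arithmetic and geometric means gives $\prod_\ell\lambda_\ell\sigma_\ell\leq(R/c)^c$. Together with Lemma~\ref{lem:prices}, this implies
\begin{equation}\label{eq:meangrowth}
\sum_{\ell\in[c]}\ln\frac{\mu_\ell}{\sigma_\ell}\geq c\ln\Bigl(1+\frac\xi2\Bigr)\geq\frac\xi3\enspace.
\end{equation}
Write the new reserve as $\sigma_\ell+s_\ell=\mu_\ell(1+z_\ell)$, and define
\[
W\coloneqq\sum_{\ell\in[c]}\bigl(z_\ell-\gamma z_\ell^2\bigr)\enspace.
\]
We have $\E[z_\ell]=0$. Lemmas~\ref{lem:moments} and~\ref{lem:prices} give $\E[z_\ell^2]\leq20\eta RH/(R/c)^2\leq20\gamma^2\eta\xi$, and hence
\begin{equation}\label{eq:W}
-\E[W]=\E\Bigl[\gamma\sum_\ell z_\ell^2\Bigr]\leq20\gamma^4\eta\xi=\frac\xi{12}\enspace.
\end{equation}

Each term of $W$ is at most $1/(4\gamma)$, so $W\leq1/4$. A term with $z_\ell<-1/2$ is smaller than $-3/4$. Thus $W\geq-1/2$ forces $z_\ell\geq-1/2$ for all $\ell$. Since $\ln(1+z)\geq z-z^2$ for $z\geq-1/2$, we conclude from~\eqref{eq:meangrowth}:
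\begin{equation}\label{eq:psi}
\text{if }W\geq-\tfrac12,\text{ then the new reserve is positive and $\Psi$ changes by at least }\tfrac\xi3+W.
\end{equation}
We distinguish two cases, using the threshold $\xi_0\coloneqq\eta/(192\gamma)$. Note that $\xi_0/6\geq\kappa$.

\smallskip\noindent\emph{Case 1: $\xi\geq\xi_0$.}
Let $\pi\coloneqq\Pr[W\geq-\xi/6]$. By~\eqref{eq:W}, we have $-\xi/12\leq\pi/4-(1-\pi)\xi/6$, which gives $\pi\geq\xi/5\geq\kappa$. By~\eqref{eq:psi}, on this event the reserve stays positive and $\Psi$ increases by at least $\xi/6\geq\kappa$. So the round is good by~(i).

\smallskip\noindent\emph{Case 2: $\xi<\xi_0$.}
Now $H<\eta R$, and so $D=\varepsilon$ by~\eqref{eq:normalized}. Hence there is a color $\ell$ such that $\delta\coloneqq\max_vd_\ell(v)$ satisfies $\lambda_\ell\delta\geq\varepsilon/\gamma$. Call a vertex $v$ \emph{crowded} if $d_\ell(v)\geq\delta/2$. The other vertices contribute at most $n(\delta/2)^q\leq\delta^q/2$ to $M_\ell$. Thus the crowded vertices contribute at least $M_\ell/2$.

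By~\eqref{eq:biascost}, the vertices $u$ with $h(u)>1/2$ have total price at most $4\xi/\eta\leq\varepsilon/(4\gamma)$. The closed neighborhood of a crowded vertex $v$ has price at least $\varepsilon/(2\gamma)$. Therefore $\sum_{u\in N[v]}\rho_u\geq\varepsilon/(8\gamma)$. For $u\in N[v]$, consider the event that $u$ is the only vertex of $N[u]\cup N[v]$ whose clock rings. It has probability at least $(e^{\rho_u}-1)e^{-4\varepsilon}\geq\rho_u/2$, and it puts $v$ into the part of $u$. These events are disjoint, so $v$ ceases to be alive with probability at least $\varepsilon/(16\gamma)=1/(192\gamma)$.

The relative decrease of $M_\ell$ lies in $[0,1]$, and by the above its expectation is at least $1/(384\gamma)$. With probability at least $1/(768\gamma)$, it is therefore at least $1/(768\gamma)$. As $M_\ell\geq1$, the potential $\Gamma$ then decreases by at least $1/(1536\gamma)\geq\kappa$.

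On the other hand, if $\gamma\sum_\ell z_\ell^2\leq1/16$, then $|\sum_\ell z_\ell|\leq1/4$ and so $W\geq-1/2$. By~\eqref{eq:W} and Markov's inequality, this fails with probability at most $4\xi_0/3$. By~\eqref{eq:psi}, the round is thus good by~(ii) with probability at least $1/(768\gamma)-4\xi_0/3\geq\kappa$.
\end{proof}

\subsection{Removing the bias}

It remains to pass from the biased round to Algorithm~\ref{alg:rounds}, which knows neither $X$ nor $\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\mathbb{Q}$ be the distribution of the clocks in the biased round, and let $\mathbb{P}$ be their distribution with the rates $\lambda_v$ in place of $\rho_v$. If the clock of $v$ rings $n_v$ times, the likelihood ratio is
\[
\frac{d\mathbb{Q}}{d\mathbb{P}}=\prod_ve^{\lambda_v-\rho_v}\Bigl(\frac{\rho_v}{\lambda_v}\Bigr)^{n_v}\enspace.
\]
By~\eqref{eq:biascost}, its second moment under $\mathbb{P}$ is
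\[
\exp\Bigl(\sum_v\frac{(\rho_v-\lambda_v)^2}{\lambda_v}\Bigr)=\exp\Bigl(\sum_v\lambda_vh(v)^2\Bigr)\leq e\enspace.
\]
Cauchy--Schwarz and Lemma~\ref{lem:biasedgood} now show that the round is good with $\mathbb{P}$-probability at least $\kappa^2/e$.

Under $\mathbb{P}$, the expected number of rings is $\sum_v\lambda_v\leq\varepsilon n$. So there are more than $N$ rings with probability at most $\kappa^2/12$. Hence, with probability at least $\kappa^2/4$, the round is good and has at most $N$ rings. In particular, there are $k_1,\dots,k_c\leq N$ such that the round is good with probability at least $\kappa^2/4$, conditioned on having exactly $k_\ell$ rings in each color $\ell$.

Under $\mathbb{P}$, all vertices of one color have the same rate. Given the counts, the ringing vertices are therefore independent uniform draws from their colors, in a uniformly random order. This is exactly a round of Algorithm~\ref{alg:rounds} with these counts, and the algorithm chooses them with probability at least $(N+1)^{-\gamma}$.
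\end{proof}

Our structural result now follows by counting rounds.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Consider a sequence of good rounds starting from the initial state, in which $\Gamma$ has the value $\Gamma_0=O(\gamma\log^2n)$. At most $\Gamma_0/\kappa$ of these rounds satisfy~(ii). By the bounds on $\Psi$, there are at most $(\gamma\ln(n+1)+\Gamma_0/\kappa)/\kappa$ others. So the length of the sequence is less than some $T=O(\gamma^{11}\log^2n)$.

By Lemma~\ref{lem:round}, the probability that all rounds of Algorithm~\ref{alg:rounds} are good is therefore at least
\[
\Bigl(\frac{\kappa^2}{4n}(N+1)^{-\gamma}\Bigr)^T=n^{-O(\gamma^{12}\log^2n)}\enspace.
\]
In this case the final reserve is positive in every color, and the star partition dominates $X$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}

Given an instance of \DC, take locations $0,1,\dots,t$ at pairwise distance one. For $i\in[t]$, place the facilities of $F_i$ at location $i$, together with one client whose weights are given by $a_i$. Place all remaining facilities at location $0$. A set $S\in\cF$ meets the requirements $m$ with radius zero exactly when it solves the instance of \DC. If such a set exists, an algorithm with a finite approximation guarantee has to return one. \qed

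\section{A polynomial-time $(4\gamma-1)$-approximation}\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $r$, $Z$, and $X$ be as in the proof of Theorem~\ref{thm:main}. For each color $\ell$ separately, consider the graph on $V_\ell$ in which clients at distance at most $2\gamma r$ are adjacent, and run the procedure of Lemma~\ref{lem:onecolor} on it. With probability at least $(n+1)^{-\gamma}$, the partition of color $\ell$ dominates $X\cap V_\ell$ for every $\ell$.

Now link any two pivots, of whatever colors, whose distance is at most $2r$. A connected set of $\gamma+1$ pivots would contain two pivots of the same color within distance $2\gamma r$, which is impossible. So each connected component $K$ has at most $\gamma$ pivots and diameter at most $2(\gamma-1)r$. Let $F_K\coloneqq B_F(K,r)$, and let $a_K$ count the clients of each color in the parts whose pivots lie in $K$. The sets $F_K$ are disjoint, so we obtain an instance of \DC.

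If a pivot of $K$ lies in $X$, then $Z$ intersects $F_K$. Hence $Z$ solves the instance whenever all $\gamma$ partitions are dominating. Conversely, every facility of $F_K$ is within distance
\[
r+2(\gamma-1)r+2\gamma r=(4\gamma-1)r
\]
of every client counted in $a_K$. Repeating the experiment $n^{O(\gamma)}$ times proves the theorem.
\end{proof}

\end{document}
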